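\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\allowdisplaybreaks \numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf Large-data regularity for the planar fractional}
\smallskip
\centerline{\Large\bf micropolar equations on the critical line}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}~~%
We study the two-dimensional micropolar equations with velocity dissipation $\nu\Lambda^{2\alpha}u$, angular dissipation $\gamma\Lambda^{2\beta}w$ and vortex viscosity $\kappa$. On the critical line $\alpha+\beta=1$, global regularity for large data has been known only at the two endpoints. We prove it on the segment $\frac34\le\alpha<1$ whenever $\nu\gamma>4\kappa^2$. We also show that the problem is ill-posed on this line if $\nu\gamma<4\kappa^2$, and everywhere below it. Together with a subcritical theorem, this decides the regularity problem for all $\alpha\ge\frac34$, all $\beta$ and all coefficients, apart from the single case $\alpha+\beta=1$, $\nu\gamma=4\kappa^2$. For $\alpha<\frac34$ we enlarge the known subcritical range, but the critical line there remains open. The proof uses a corrected vorticity and a H\"older bootstrap, as was done for the Boussinesq equations by Li, Wu, Xu and Ye. A quadratic correction is placed in the energy, where it compensates for the lack of a maximum principle for $w$.

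\vskip 1mm
{\bf AMS Subject Classification 2020:}\quad 35Q35; 35B65; 76A05; 76D03.

\section{Introduction}

This paper concerns the initial value problem for the planar micropolar system with fractional dissipation,
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nu\Lambda^{2\alpha}u+\nabla p=2\kappa\nabla\times w,\\
\partial_tw+u\cdot\nabla w+\gamma\Lambda^{2\beta}w+4\kappa w=2\kappa\nabla\times u,\\
\nabla\cdot u=0,\\
(u,w)|_{t=0}=(u_0,w_0),
\end{cases}
\qquad x\in\RR^2,\quad t>0.
\end{equation}
The unknowns are the velocity $u=(u^1,u^2)$, the pressure $p$ and the scalar microrotation $w$. We write $\Lambda=(-\Delta)^{1/2}$, $\nabla\times w=(\partial_2w,-\partial_1w)$ and $\nabla\times u=\partial_1u^2-\partial_2u^1$. The exponents $\alpha,\beta$ lie in $(0,1)$. The total viscosity $\nu$, the angular viscosity $\gamma$ and the vortex viscosity $\kappa$ are positive.

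Micropolar fluids were introduced by Eringen \cite{Eringen} to describe media whose particles carry an angular momentum of their own, such as suspensions. The monograph \cite{Luk} treats the classical case $\alpha=\beta=1$. The fractional system is used to measure how much dissipation is needed to control the exchange between spin and vorticity.

The difficulty is visible in the equation for $\omega=\nabla\times u$:
\begin{equation}\label{eq:vorticity}
\partial_t\omega+u\cdot\nabla\omega+\nu\Lambda^{2\alpha}\omega=2\kappa\Lambda^2w.
\end{equation}
The forcing carries two derivatives of $w$. In turn $w$ is forced by $\omega$, so that, unlike a temperature, it obeys no maximum principle. The two dissipations together recover $2\alpha+2\beta$ derivatives. For this reason $\alpha+\beta=1$ is called the \emph{critical line}, and the regions above and below it are called subcritical and supercritical.

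\subsection{Historical context}
Dong and Zhang \cite{DZ} proved global regularity at the endpoint $(\alpha,\beta)=(1,0)$. Dong, Li and Wu \cite{DLW} treated the opposite endpoint, where only the angular Laplacian is present. Both proofs use a combination of $\omega$ and $w$ whose equation loses no derivative.

The closest earlier work is that of Dong, Wu, Xu and Ye \cite{DWXY}, who studied $0<\alpha,\beta<1$. They used combined quantities to prove global regularity in part of the subcritical region. Their lower bound for $\beta$ is given by different formulas on five intervals of $\alpha$, and it always lies strictly above $1-\alpha$. For instance, it is $1-\frac\alpha3$ on $[\frac16,\frac34]$ and $\frac32-\alpha$ on $[\frac34,\frac78]$. They left the critical line open, describing it as apparently out of reach. We know of no large-data result at an interior point of that line.

More is known for the fractional Boussinesq equations. Hmidi, Keraani and Rousset \cite{HKR} corrected the vorticity by a linear expression in the temperature. Jiu, Miao, Wu and Zhang \cite{JMWZ} used such a correction to reach part of the critical line, where the temperature behaves like a critical active scalar of the kind studied in \cite{CIW}. Recent subcritical results are in \cite{SWXY}. Li, Wu, Xu and Ye \cite{LWXY} observed that the main obstruction left by the linear correction is a term that is purely quadratic in the temperature. They removed it by a second, quadratic correction. They then closed the estimate with the basic dissipation rate as Gronwall weight, and concluded by a Besov gain and a H\"older estimate. All of these arguments rely on the a priori boundedness of the temperature.

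\subsection{Main contributions and method}
Our main result is the following.

\begin{theorem}\label{thm:critical}
Assume that
\[
\alpha+\beta=1,\qquad \tfrac34\le\alpha<1,\qquad \nu\gamma>4\kappa^2.
\]
Let $s>2$ and let $(u_0,w_0)\in H^s(\RR^2)$ with $\nabla\cdot u_0=0$. Then \eqref{eq:system} has a unique global solution such that, for every $T>0$,
\begin{equation}\label{eq:class}
(u,w)\in C([0,T];H^s),\qquad u\in L^2(0,T;H^{s+\alpha}),\qquad w\in L^2(0,T;H^{s+\beta}).
\end{equation}
\end{theorem}

Above the line no condition on the coefficients is needed.

\begin{theorem}\label{thm:sub}
The conclusion of Theorem~\ref{thm:critical} holds for all $\nu,\gamma,\kappa>0$ if $\beta_*(\alpha)<\beta<1$, where
\[
\beta_*(\alpha)=
\begin{cases}
1-\frac\alpha2,&0<\alpha\le\frac23,\\
4-5\alpha,&\frac23<\alpha<\frac34,\\
1-\alpha,&\frac34\le\alpha<1.
\end{cases}
\]
\end{theorem}

The third result shows that neither the line nor the constant $4\kappa^2$ can be lowered.

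\begin{theorem}\label{thm:ill}
Assume that $\alpha+\beta<1$, or that $\alpha+\beta=1$ and $\nu\gamma<4\kappa^2$. Then there are smooth global solutions $(u^{(n)},w^{(n)})$ of \eqref{eq:system} and times $t_n\to0$ such that
\[
\|(u^{(n)},w^{(n)})(0)\|_{H^s}\to0\ \text{ for every }s,
\qquad
\|(u^{(n)},w^{(n)})(t_n)\|_{L^2}\to\infty.
\]
\end{theorem}

The proof of Theorem~\ref{thm:critical} has four steps. The linear correction, the Gronwall weight and the bootstrap follow the plan of \cite{LWXY}.

\textbf{1. The linear correction.} We subtract from $\omega$ a multiple of $\Lambda^{2-2\alpha}w$ and call the result $G$. The equation for $w$ then has forcing $2\kappa G$ and effective angular viscosity $\gamma-4\kappa^2/\nu$.

\textbf{2. The quadratic correction.} The equation for $G$ contains a purely quadratic term in $w$ which the basic energy does not control. The normal form of \cite{LWXY} would subtract a bilinear expression $B(w,w)$ from $G$. In our problem $B$ would have negative order, and the square $w^2$ plays a similar role in the energy. We estimate $\|G\|_{L^2}^2+M\|w^2\|_{L^2}^2$ with $M$ large, and no bilinear multiplier has to be constructed. The dissipation of $w^2$ absorbs the quadratic term.

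\textbf{3. Closure without a maximum principle.} The mixed commutator and the forcing of $w^2$ turn out to obey the same bound. It is linear in the corrected energy, with the basic dissipation rate as weight. Thus $w$ need not be known to be bounded, and no logarithm is lost at $\alpha=\frac34$.

\textbf{4. The H\"older bootstrap.} A dyadic estimate makes $G$, and hence $w$, bounded. The velocity is then a critical drift for $w$. A H\"older estimate of Silvestre's type \cite{Silvestre} makes the drift subcritical, and Lipschitz bounds follow.

\begin{remark}
For $\alpha\ge\frac34$ the three theorems cover every $\beta\in(0,1)$ and all coefficients, except $\alpha+\beta=1$ with $\nu\gamma=4\kappa^2$. In that case the effective angular viscosity vanishes, and the principal part of the equation for $w$ is an inviscid generalized SQG equation. We prove nothing about it. For $\alpha<\frac34$ we do not settle the range $1-\alpha\le\beta\le\beta_*(\alpha)$, apart from Theorem~\ref{thm:ill}.
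\end{remark}

\begin{remark}
The following heuristic, which is not used below, explains the exponent $\frac34$. The $L^2$ bound allows $w$ to have amplitude $N$ on a disc of radius $N^{-1}$. By \eqref{eq:vorticity} this produces vorticity of size $N^{3-2\alpha}$. The ratio of that rate to the viscous rate $N^{2\alpha}$ is $N^{3-4\alpha}$. So $\alpha\ge\frac34$ is exactly the range in which the energy keeps the small-scale Reynolds number bounded.
\end{remark}

Section~\ref{sec:prelim} fixes notation and gives the local theory. Section~\ref{sec:correction} introduces the corrected vorticity, and Section~\ref{sec:tools} contains the dissipation and commutator estimates. The a priori bounds are derived in Section~\ref{sec:energy}. Section~\ref{sec:proof} completes the proofs of the theorems. The H\"older estimate is proved in Appendix~\ref{app:holder}.

\section{Preliminaries}\label{sec:prelim}

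We write $\|\cdot\|_p$ for the $L^p(\RR^2)$ norm, $[A,B]=AB-BA$, $x_+=\max\{x,0\}$ and $x_-=\max\{-x,0\}$. We also set
\[
a=2\alpha,\qquad b=2\beta,\qquad \sigma=2-a,\qquad D_t=\partial_t+u\cdot\nabla .
\]
The inhomogeneous Littlewood--Paley blocks are $f_j=\Delta_jf$, $j\ge-1$. The symbol of $\Delta_j$ is supported in $\frac342^j\le|\xi|\le\frac832^j$ for $j\ge0$. The symbol of $\Delta_{-1}$ is supported in $|\xi|\le\frac43$ and equals one near the origin. The norm of $B^s_{p,r}$ is the $\ell^r$ norm of $(2^{js}\|f_j\|_p)_j$. We use Bernstein's inequalities, the identities $B^s_{2,2}=H^s$ and $B^s_{\infty,\infty}=C^s$ (the latter for $0<s<1$), and the equivalence
\begin{equation}\label{eq:difference}
\|f\|_{B^s_{p,r}}^r\simeq\|f\|_p^r+\int_{\RR^2}\frac{\|f(\cdot+z)-f\|_p^r}{|z|^{2+sr}}\,dz,\qquad 0<s<1,\quad r<\infty.
\end{equation}
See \cite[Chapter 2]{BCD} for these facts.

A \emph{L\'evy kernel} is an even function $K\ge0$ with $\int\min\{1,|z|^2\}K\,dz<\infty$. It defines the operator
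\[
\cL_Kf(x)=\mathrm{p.v.}\int(f(x)-f(x+z))K(z)\,dz,
\]
which satisfies
\begin{equation}\label{eq:form}
\int g\,\cL_Kf\,dx=\frac12\iint(f(x)-f(y))(g(x)-g(y))K(x-y)\,dx\,dy.
\end{equation}
For $0<d<2$, the operator $\Lambda^d$ corresponds to $K=c_d|z|^{-2-d}$ with $c_d>0$.

The hypotheses of Theorems~\ref{thm:critical} and \ref{thm:sub} imply that
\begin{equation}\label{eq:C}
b>\sigma,\qquad\text{or}\qquad b=\sigma\ \text{ and }\ \nu\gamma>4\kappa^2.
\end{equation}
They also place us in one of three regimes, to each of which we attach a number $\rho\in(0,1)$:
\[
\begin{array}{lll}
\text{(I)}&0<\sigma\le\frac12,&\rho=\frac\sigma2;\\[2pt]
\text{(II)}&\frac12<\sigma<\frac23,\quad b>5\sigma-2,&\rho=1-\frac{3\sigma}2;\\[2pt]
\text{(III)}&\frac23\le\sigma<2,\quad b>1+\frac\sigma2,\qquad&\rho=b-1-\frac\sigma2.
\end{array}
\]
Theorem~\ref{thm:critical} belongs to regime (I). In regimes (I) and (II),
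\begin{equation}\label{eq:rho}
\rho<1-\sigma,\qquad \rho+\sigma\le\frac a2=1-\frac\sigma2 .
\end{equation}

\subsection{Basic energy bounds and continuation}

\begin{lemma}\label{lem:local}
Assume \eqref{eq:C}, and let the data be as in Theorem~\ref{thm:critical}. There is a unique maximal solution on an interval $[0,T^*)$ which satisfies \eqref{eq:class} for all $T<T^*$. It belongs to $C((0,T^*);H^k)$ for every $k$. If $T^*<\infty$, then
\begin{equation}\label{eq:criterion}
\int_0^{T^*}\big(\|\nabla u\|_\infty+\|\nabla w\|_\infty\big)\,dt=\infty.
\end{equation}
Moreover, with $Z=1+\|u\|_{H^{a/2}}+\|w\|_{H^{b/2}}$, for every finite $T\le T^*$,
\begin{equation}\label{eq:energy}
\sup_{t<T}\|(u,w)(t)\|_2^2+\int_0^TZ^2\,dt<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:C} there is $\lambda<1$ such that $4\kappa r\le2\lambda\sqrt{\nu\gamma}\,r^{(a+b)/2}+C$ for all $r\ge0$. Hence, for $U,W\ge0$,
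\begin{equation}\label{eq:coercive}
\nu r^aU^2+\gamma r^bW^2-4\kappa rUW\ge(1-\lambda)(\nu r^aU^2+\gamma r^bW^2)-C(U^2+W^2).
\end{equation}
Take $r=|\xi|$, $U=|\widehat u|$ and $W=|\widehat w|$. This shows that the dissipation absorbs the coupling terms in every $H^k$ estimate. For $k=0$ the transport terms drop out, and we get \eqref{eq:energy}. For $k>2$ the Kato--Ponce inequality \cite{KP} gives
\begin{multline*}
\frac d{dt}\|(u,w)\|_{H^k}^2+c\big(\|u\|_{H^{k+\alpha}}^2+\|w\|_{H^{k+\beta}}^2\big)\\
\le C\big(1+\|\nabla u\|_\infty+\|\nabla w\|_\infty\big)\|(u,w)\|_{H^k}^2.
\end{multline*}
The same bound holds for the Friedrichs approximations, and \eqref{eq:coercive} also applies to the difference of two solutions in $L^2$. Existence, uniqueness and \eqref{eq:criterion} now follow by the standard energy method \cite{BCD,MB}. At almost every time the solution lies in $H^{s+\min\{\alpha,\beta\}}$, and the last inequality propagates this regularity up to $T^*$. Repeating the argument gives smoothness for $t>0$.
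\end{proof}

From now until the end of the proof of Theorems~\ref{thm:critical} and \ref{thm:sub}, we suppose that $T=T^*<\infty$. After a shift of the time origin we may assume that $(u,w)\in C^1([0,T);H^k)$ for all $k$. The constants $c,C$, and those implied by $\lesssim$, may depend on the parameters, on $T$ and on the shifted data. They do not depend on $t<T$ or on dyadic indices. Our goal is to bound $\nabla u$ and $\nabla w$ on $[0,T)$, which contradicts \eqref{eq:criterion}.

\section{The corrected vorticity}\label{sec:correction}

In regimes (I) and (II) we define
\[
R=\frac{2\kappa}\nu\Lambda^\sigma(I-\Delta_{-1}),\qquad G=\omega-Rw .
\]
The symbol of $R$ is smooth, of order $\sigma$, and zero near the origin. In regime (III) we put $R=0$ and $G=\omega$. Since $b\ge\sigma$, in all regimes
\begin{equation}\label{eq:GZ}
\|\omega\|_{H^{-\sigma/2}}+\|G\|_{H^{-\sigma/2}}\lesssim Z.
\end{equation}

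\begin{lemma}\label{lem:equations}
In regimes {\rm(I)} and {\rm(II)},
\begin{align}
D_tG+\nu\Lambda^aG&=[R,u\cdot\nabla]w-R(D_tw)+2\kappa\Lambda^2\Delta_{-1}w,\label{eq:G}\\
D_tw+\cL_Kw&=2\kappa G+\cM w.\label{eq:w}
\end{align}
Here $\cM$ is convolution with a finite measure, and $K$ is a L\'evy kernel such that, for some $\mu>0$,
\begin{equation}\label{eq:K}
K(z)\ge\mu\big(|z|^{-2-b}+|z|^{-2-\sigma}\big).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:G} follows from \eqref{eq:vorticity} and the identities
\[
\nu\Lambda^aR=2\kappa\Lambda^2(I-\Delta_{-1}),\qquad D_t(Rw)=R(D_tw)-[R,u\cdot\nabla]w.
\]
Inserting $\omega=G+Rw$ into the equation for $w$ gives
\[
D_tw+\Big(\gamma\Lambda^b-\frac{4\kappa^2}\nu\Lambda^\sigma\Big)w=2\kappa G-4\kappa w-\frac{4\kappa^2}\nu\Lambda^\sigma\Delta_{-1}w .
\]
The operator in parentheses has the kernel
\[
K_0(z)=\gamma c_b|z|^{-2-b}-\frac{4\kappa^2}\nu c_\sigma|z|^{-2-\sigma}.
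\]
By \eqref{eq:C}, $K_0$ satisfies \eqref{eq:K} on some disc $|z|\le r_0$. Let $K$ equal $K_0$ on this disc and the right side of \eqref{eq:K} outside it. Then $K-K_0\in L^1$. The kernel of $\Lambda^\sigma\Delta_{-1}$ is also integrable, and \eqref{eq:w} follows.
\end{proof}

\subsection{The purely quadratic term}
In regime (I) we split the velocity as
\[
u=u_G+u_w,\qquad u_w=\nabla^\perp\Delta^{-1}Rw,\qquad\nabla^\perp=(-\partial_2,\partial_1).
\]
Both fields are divergence free, and $\nabla\times u_G=G$. Plancherel's theorem and Bernstein's inequality give
\begin{equation}\label{eq:split}
\|\nabla u_G\|_{B^s_{4,2}}\lesssim\|G\|_{H^{s+1/2}},\qquad
\|\nabla u_w\|_{B^s_{4,4}}\lesssim\|w\|_{B^{s+\sigma}_{4,4}},\qquad s\in\RR .
\end{equation}
The commutator in \eqref{eq:G} is the sum of the mixed term $[R,u_G\cdot\nabla]w$ and the purely quadratic term $[R,u_w\cdot\nabla]w$.

The quadratic term has order $2\sigma$. At $\sigma=\frac12$, testing it against $G$ costs a quarter of a derivative on a product of two copies of $w$. On the critical line the basic energy supplies a quarter of a derivative for only one copy, and no bound in $L^\infty$ for the other. The dissipation of $\|w\|_4^4$, on the other hand, supplies an eighth of a derivative in $L^4$ for each copy. Proposition~\ref{prop:critical} shows that this is enough.

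\section{Dissipation and commutator estimates}\label{sec:tools}

\subsection{Localized dissipation}
The first lemma is a form of the frequency-localized maximum principle; compare \cite{WZ,Li}.

\begin{lemma}\label{lem:localized}
Let $K$ be a L\'evy kernel with $K\ge\mu|z|^{-2-d}$, where $0<d<2$. Let $j\ge0$, let $v$ be smooth and divergence free, and suppose that
\[
\partial_tf_j+v\cdot\nabla f_j+\cL_Kf_j=F .
\]
Then, for $2\le p\le\infty$, $1\le r\le\infty$ and $t<T$,
\[
2^{jd}\|f_j\|_{L^r(0,t;L^p)}\lesssim2^{jd}\|f_j(0)\|_p+\|F\|_{L^r(0,t;L^p)} .
\]
\end{lemma}

\begin{proof}
Choose a nonzero even Schwartz function $\phi$ with $0\le\phi\le\mu|z|^{-2-d}$ and with $\widehat\phi$ supported in $|\xi|\le\frac12$. A small multiple of the square of a real radial band-limited function will do. Put $\phi^j(z)=2^{j(2+d)}\phi(2^jz)$. Then $\phi^j\le K$, $\int\phi^j=c2^{jd}$ and $\phi^j*f_j=0$. Hence
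\[
\cL_Kf_j=\cL_{K-\phi^j}f_j+c2^{jd}f_j .
\]
Test the equation with $|f_j|^{p-2}f_j$ and use \eqref{eq:form}. This gives
\[
\|f_j(t)\|_p\le e^{-c2^{jd}t}\|f_j(0)\|_p+\int_0^te^{-c2^{jd}(t-t')}\|F(t')\|_p\,dt'
\]
for finite $p$, and for $p=\infty$ by passage to the limit. Young's inequality in time completes the proof.
\end{proof}

In our applications the initial term decays faster than any power of $2^{-j}$, and we absorb it without comment.

\subsection{Commutators}
A family $(T_j)_{j\ge-1}$ of convolution operators is called \emph{admissible} if the symbol of $T_j$ is supported in that of $\Delta_j$ and the kernels $h^j$ satisfy
\[
\|h^j\|_1+2^j\||x|h^j\|_1\le C.
\]
The families $\Delta_j$, $2^{-j}\partial_i\Delta_j$ and $2^{-j\sigma}R\Delta_j$ are admissible.

\begin{lemma}\label{lem:commutator}
Let $\nabla\cdot v=0$. Let $\frac1p=\frac1{p_1}+\frac1{p_2}$ and $\frac1r=\frac1{r_1}+\frac1{r_2}$, with all exponents in $[1,\infty]$. Assume that
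\[
0<\tau<1,\qquad s<1,\qquad\tau-s<1.
\]
Then every admissible family satisfies
\begin{equation}\label{eq:commutator}
\Big\|\big(2^{j(s-\tau)}\|[T_j,v\cdot\nabla]f\|_p\big)_j\Big\|_{\ell^r}\lesssim\|\nabla v\|_{B^{-\tau}_{p_1,r_1}}\|f\|_{B^s_{p_2,r_2}} .
\end{equation}
If also $\tau-s<1-\sigma$, then $\|[R,v\cdot\nabla]f\|_{B^{s-\tau-\sigma}_{p,r}}$ obeys the same bound.
\end{lemma}

\begin{proof}
Put $x_k=2^{-k\tau}\|\nabla v_k\|_{p_1}$, $y_l=2^{ls}\|f_l\|_{p_2}$ and $I_{jkl}=\|[T_j,v_k\cdot\nabla]f_l\|_p$.

First let $l\le j+4$. If $k\le j$, we use
\[
[T_j,v_k\cdot\nabla]f_l(x)=\int h^j(z)\big(v_k(x-z)-v_k(x)\big)\cdot\nabla f_l(x-z)\,dz
\]
and the first moment of $h^j$. If $k>j$, then $k\ge0$, and we estimate the two terms of the commutator separately by means of $\|v_k\|_{p_1}\lesssim2^{-k}\|\nabla v_k\|_{p_1}$. In both cases
\[
I_{jkl}\lesssim2^{l-\max\{j,k\}}\|\nabla v_k\|_{p_1}\|f_l\|_{p_2}.
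\]
Therefore
\[
2^{j(s-\tau)}\sum_k\sum_{l\le j+4}I_{jkl}\lesssim\Big(\sum_k2^{(k-j)\tau-(k-j)_+}x_k\Big)\Big(\sum_{l\le j+4}2^{(l-j)(1-s)}y_l\Big).
\]
Both factors are convolutions with summable sequences, because $0<\tau<1$ and $s<1$.

Now let $l\ge j+5$. Then $T_jf_l=0$, and the commutator equals $T_j\nabla\cdot(v_kf_l)$. This vanishes unless $|k-l|\le2$. Hence
\[
2^{j(s-\tau)}\sum_k\sum_{l\ge j+5}I_{jkl}\lesssim\sum_{l\ge j+5}2^{-(l-j)(1+s-\tau)}\,y_l\sum_{|k-l|\le2}x_k .
\]
The inequalities of Young and H\"older for sequences give \eqref{eq:commutator}.

For the last assertion, write
\[
\Delta_j[R,v\cdot\nabla]f=[R\Delta_j,v\cdot\nabla]f-[\Delta_j,v\cdot\nabla]Rf .
\]
Apply \eqref{eq:commutator} to the first term with $T_j=2^{-j\sigma}R\Delta_j$, and to the second with $s-\sigma$ in place of $s$.
\end{proof}

All commutators in the energy estimates will be measured by the seminorm
\[
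\cN(v)=\Big(\sum_{j\ge-1}2^{-2j\rho}\|[\Delta_j,v\cdot\nabla]w\|_2^2+\|[R,v\cdot\nabla]w\|_{H^{-\rho-\sigma}}^2\Big)^{1/2}.
\]
Take $\tau=\rho$, $s=0$ and $r_2=\infty$ in Lemma~\ref{lem:commutator}. By \eqref{eq:rho}, and since $R=0$ in regime (III), we have in all regimes
\begin{equation}\label{eq:N}
\cN(v)\lesssim\|\nabla v\|_{B^{-\rho}_{p_1,2}}\|w\|_{p_2},\qquad\frac1{p_1}+\frac1{p_2}=\frac12 .
\end{equation}

\subsection{Signed powers and H\"older continuity}
For $0<d<2$ and an even integer $q\ge2$, put
\[
Q_{d,q}(f)=\iint\frac{(f(x)-f(y))(f(x)^{q-1}-f(y)^{q-1})}{|x-y|^{2+d}}\,dx\,dy .
\]

\begin{lemma}\label{lem:signed}
For smooth decaying $f$,
\begin{equation}\label{eq:Qlower}
\|f\|_{2q/(2-d)}^q\lesssim Q_{d,q}(f),\qquad\|f\|_{B^{d/4}_{4,4}}^4\lesssim\|f\|_4^4+Q_{d,4}(f).
\end{equation}
If $q\le m<\infty$ and $\frac2p+\frac{q-2}m=1$, then
\begin{equation}\label{eq:dual}
\Big|\int Ff^{q-1}dx\Big|\lesssim\big(Q_{d,q}(f)+\|f\|_q^q\big)^{1/2}\|f\|_m^{\frac q2-1}\|F\|_{B^{-d/2}_{p,2}} .
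\end{equation}
\end{lemma}

\begin{proof}
For real $A,B$ we have
\begin{equation}\label{eq:elementary}
(A-B)(A^{q-1}-B^{q-1})\simeq(A-B)^2(|A|+|B|)^{q-2}.
\end{equation}
The right side dominates $(|A|^{q/2}-|B|^{q/2})^2$ up to a constant, and it dominates $(A-B)^4$ when $q=4$. So \eqref{eq:Qlower} follows from the embedding $\dot H^{d/2}\subset L^{4/(2-d)}$ and from \eqref{eq:difference}.

To prove \eqref{eq:dual}, write $F=F_{-1}+\Lambda^dV$ with $V=\Lambda^{-d}(F-F_{-1})$. H\"older's inequality bounds the contribution of $F_{-1}$ by $\|f\|_q^{q/2}\|f\|_m^{q/2-1}\|F_{-1}\|_p$. By \eqref{eq:form}, \eqref{eq:elementary} and Cauchy--Schwarz,
\begin{align*}
\Big|\int f^{q-1}\Lambda^dV\Big|^2
&\lesssim Q_{d,q}(f)\iint\frac{|V(x+z)-V(x)|^2(|f(x)|+|f(x+z)|)^{q-2}}{|z|^{2+d}}\,dx\,dz\\
&\lesssim Q_{d,q}(f)\,\|f\|_m^{q-2}\|V\|_{B^{d/2}_{p,2}}^2 .
\end{align*}
Finally, $\|V\|_{B^{d/2}_{p,2}}\lesssim\|F\|_{B^{-d/2}_{p,2}}$.
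\end{proof}

For the fractional Laplacian, the next estimate is due to Silvestre \cite{Silvestre}. We need it for the kernel in \eqref{eq:K}, so a proof is given in Appendix~\ref{app:holder}.

\begin{lemma}\label{lem:holder}
Let $0<\sigma<1$, and let $K$ be a L\'evy kernel with $K\ge\mu|z|^{-2-\sigma}$. Suppose that $f\in C^1([0,T);H^k)$ for all $k$ and that $D_tf+\cL_Kf=F$. Assume that on $[0,T)$,
\[
\|f\|_\infty\le A,\qquad\|F\|_\infty\le A,\qquad|u(x,t)-u(y,t)|\le A|x-y|^{1-\sigma}.
\]
Then $\sup_{t<T}\|f(t)\|_{C^\eta}<\infty$ for some $\eta\in(0,\sigma)$.
\end{lemma}

\section{Estimates for the corrected vorticity}\label{sec:energy}

\subsection{The basic differential inequalities}
Put $\cD=\|G\|_{H^{a/2}}^2$. Interpolating with \eqref{eq:GZ}, we have
\begin{equation}\label{eq:interpolation}
\|G\|_{H^{\vartheta-\sigma/2}}^2\lesssim Z^{2(1-\vartheta)}\cD^{\vartheta},\qquad0\le\vartheta\le1.
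\end{equation}

The linear term $R(D_tw)$ in \eqref{eq:G} contains $\sigma+b$ derivatives of $w$. We control it by adding a Sobolev norm of $w$ to the enstrophy, a device also used in \cite{SWXY}.

\begin{lemma}\label{lem:E}
If $M_0$ is large enough, the quantity
\[
E=\|G\|_2^2+M_0\sum_{j\ge0}2^{j(b-2\rho)}\|w_j\|_2^2
\]
satisfies, in all three regimes,
\begin{equation}\label{eq:E}
\frac{dE}{dt}+c\cD\le C\big(1+E+\|\omega\|_{H^{-\rho}}^2+\cN(u)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Applying $\Delta_j$ to the second equation of \eqref{eq:system} gives
\begin{equation}\label{eq:wj}
D_tw_j+\gamma\Lambda^bw_j=2\kappa\omega_j-4\kappa w_j-[\Delta_j,u\cdot\nabla]w .
\end{equation}
Test with $2^{j(b-2\rho)}w_j$, use Young's inequality and sum over $j\ge0$. Since $\|w\|_2\le C$, we obtain
\begin{equation}\label{eq:S}
\frac d{dt}\sum_{j\ge0}2^{j(b-2\rho)}\|w_j\|_2^2+c\|w\|_{H^{b-\rho}}^2\le C\big(1+\|\omega\|_{H^{-\rho}}^2+\cN(u)^2\big).
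\end{equation}

Next put $F=D_tG+\nu\Lambda^aG$. In regimes (I) and (II), \eqref{eq:rho} gives $H^{-\rho-\sigma}\subset H^{-a/2}$. So \eqref{eq:G} and the equation for $w$ yield
\begin{align*}
\|F\|_{H^{-a/2}}&\lesssim\cN(u)+\|D_tw\|_{H^{-\rho}}+1\\
&\lesssim\cN(u)+\|w\|_{H^{b-\rho}}+\|\omega\|_{H^{-\rho}}+1 .
\end{align*}
In regime (III) the final bound also holds, because $F=2\kappa\Lambda^2w$ and $2-\frac a2=b-\rho$. Testing with $G$ gives
\[
\frac d{dt}\|G\|_2^2+c\cD\le C\|G\|_2^2+C\|F\|_{H^{-a/2}}^2 .
\]
We add $M_0$ times \eqref{eq:S}, with $M_0$ so large that $\|w\|_{H^{b-\rho}}^2$ is absorbed.
\end{proof}

\begin{lemma}\label{lem:wq}
In regimes {\rm(I)} and {\rm(II)}, for even $q\ge2$ and $d\in\{\sigma,b\}$,
\begin{equation}\label{eq:wq}
\frac d{dt}\|w\|_q^q+cQ_{d,q}(w)\le C\|w\|_q^q+C\|w\|_q^{q-2}\|G\|_{B^{-d/2}_{q,2}}^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:wq2}
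\|w(t)\|_q^2\lesssim1+\int_0^t\|G\|_{H^{1-b/2}}^2\,dt' .
\end{equation}
In regime {\rm(III)}, for even $q\ge2$,
\begin{equation}\label{eq:wq3}
\|w(t)\|_q^2\lesssim1+\sup_{t'\le t}\|\omega(t')\|_2^{2(2-b)} .
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eq:w} with $w^{q-1}$. By \eqref{eq:form} and \eqref{eq:K}, the dissipation controls $Q_{d,q}(w)$. Estimate \eqref{eq:dual} with $m=p=q$ and Young's inequality give \eqref{eq:wq}. For \eqref{eq:wq2}, take $d=b$, use $H^{1-b/2}\subset B^{-b/2}_{q,2}$, and apply Gronwall's inequality to $(1+\|w\|_q^q)^{2/q}$.

In regime (III), test the original equation for $w$ with $w^{q-1}$. Apply \eqref{eq:dual} with $d=b$ and $m=\frac{2q}{2-b}$. Then $\frac b2\le\frac2p\le1$, so $H^{1-b}\subset B^{-b/2}_{p,2}$. Put $P=Q_{b,q}(w)+\|w\|_q^q$. By \eqref{eq:Qlower},
\[
\frac d{dt}\|w\|_q^q+cP\le CP^{1-\frac1q}\|\omega\|_{H^{1-b}}\le cP+C\|\omega\|_{H^{1-b}}^q .
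\]
Since $1<b<2$, we have $\|\omega\|_{H^{1-b}}\lesssim\|u\|_2^{b-1}\|\omega\|_2^{2-b}$. This proves \eqref{eq:wq3}.
\end{proof}

\subsection{Energy closure for $\alpha\ge\frac34$}

\begin{proposition}\label{prop:critical}
In regime {\rm(I)}, for every $2\le q<\infty$,
\begin{equation}\label{eq:first}
\sup_{t<T}\big(\|G\|_2+\|w\|_q\big)+\int_0^T\cD\,dt<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Here $\rho=\frac\sigma2$, so $\|\omega\|_{H^{-\rho}}\lesssim Z$ by \eqref{eq:GZ}. We use $\cN(u)\le\cN(u_G)+\cN(u_w)$.

\smallskip\noindent\textbf{The mixed term.}
By \eqref{eq:N} with $p_1=p_2=4$, by \eqref{eq:split}, and by \eqref{eq:interpolation} with $\vartheta=\frac12$,
\begin{equation}\label{eq:mixed}
\cN(u_G)^2\lesssim\|G\|_{H^{(1-\sigma)/2}}^2\|w\|_4^2\lesssim Z\cD^{1/2}\|w\|_4^2 .
\end{equation}

\smallskip\noindent\textbf{The purely quadratic term.}
Apply Lemma~\ref{lem:commutator} with
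\[
p_1=p_2=r_1=r_2=4,\qquad s=\frac\sigma4,\qquad\tau=\frac{3\sigma}4 .
\]
This is allowed, since $\tau-s=\rho<1-\sigma$. By \eqref{eq:split} and \eqref{eq:Qlower},
\begin{equation}\label{eq:quadratic}
\cN(u_w)^2\lesssim\|\nabla u_w\|_{B^{-3\sigma/4}_{4,4}}^2\|w\|_{B^{\sigma/4}_{4,4}}^2\lesssim\|w\|_{B^{\sigma/4}_{4,4}}^4\lesssim\|w\|_4^4+Q_{\sigma,4}(w).
\end{equation}
The implied constant does not involve any norm of the solution.

\smallskip\noindent\textbf{The correction.}
Take $q=4$ and $d=\sigma$ in \eqref{eq:wq}. Since $H^{(1-\sigma)/2}\subset B^{-\sigma/2}_{4,2}$, the forcing has the same bound as \eqref{eq:mixed}:
\begin{equation}\label{eq:L4}
\frac d{dt}\|w^2\|_2^2+cQ_{\sigma,4}(w)\le C\|w\|_4^4+CZ\cD^{1/2}\|w\|_4^2 .
\end{equation}

Now set
\[
Y=1+E+M\|w^2\|_2^2 .
\]
Add $M$ times \eqref{eq:L4} to \eqref{eq:E}, with $M$ so large that the term $Q_{\sigma,4}(w)$ from \eqref{eq:quadratic} is absorbed. We obtain
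\[
\frac{dY}{dt}+c\cD\le CZ^2Y+CZ\cD^{1/2}\|w\|_4^2\le\frac c2\cD+CZ^2Y .
\]
By \eqref{eq:energy} and Gronwall's inequality, $Y$ and $\int_0^t\cD$ are bounded. Since $1-\frac b2\le\frac a2$, estimate \eqref{eq:wq2} then bounds $\|w\|_q$ for even $q$. The other exponents follow by interpolation.
\end{proof}

\subsection{Energy closure for $\alpha<\frac34$}

\begin{proposition}\label{prop:sub}
Estimate \eqref{eq:first} also holds in regimes {\rm(II)} and {\rm(III)}.
\end{proposition}

\begin{proof}
Let $J(t)=1+\sup_{t'\le t}E+\int_0^t\cD$. By \eqref{eq:interpolation}, \eqref{eq:energy} and H\"older's inequality in time,
\begin{equation}\label{eq:J}
\int_0^t\|G\|_{H^{\vartheta-\sigma/2}}^2\,dt'\lesssim J(t)^{\vartheta_+},\qquad\vartheta\le1 .
\end{equation}
Let $q\ge4$ be even. Estimate \eqref{eq:N} with $p_2=q$ and Bernstein's inequality give $\cN(u)\lesssim\|\omega\|_{H^{2/q-\rho}}\|w\|_q$. So \eqref{eq:E} and Gronwall's inequality imply
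\begin{equation}\label{eq:J2}
J(t)\lesssim1+\Big(1+\sup_{t'\le t}\|w\|_q^2\Big)\int_0^t\|\omega\|_{H^{2/q-\rho}}^2\,dt' .
\end{equation}

\smallskip\noindent\textbf{Regime (II).}
Choose $q$ with $\frac4q<b-5\sigma+2$, and put
\[
\vartheta_1=1-\frac{b-\sigma}2,\qquad\vartheta_2=2\sigma-1+\frac2q .
\]
Both numbers are positive, and
\[
\vartheta_1+\vartheta_2=\frac{5\sigma-b}2+\frac2q<1.
\]
By \eqref{eq:wq2} and \eqref{eq:J}, $\|w\|_q^2\lesssim J^{\vartheta_1}$. We have $\frac2q-\rho=\vartheta_2-\frac\sigma2$, and our choice of $q$ also gives $\sigma+\frac2q-\rho\le\frac b2$. Hence $\|Rw\|_{H^{2/q-\rho}}\lesssim Z$, and the integral in \eqref{eq:J2} is at most $CJ^{\vartheta_2}$. Thus $J\lesssim J^{\vartheta_1+\vartheta_2}$.

\smallskip\noindent\textbf{Regime (III).}
Choose $q$ with $\frac1q<b-1-\frac\sigma2$, and put $\vartheta=1+\sigma-b+\frac2q$. Then $\frac2q-\rho=\vartheta-\frac\sigma2$ and $2-b+\vartheta_+<1$. By \eqref{eq:wq3}, \eqref{eq:J} and \eqref{eq:J2}, we get $J\lesssim J^{2-b+\vartheta_+}$.

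\smallskip
In both regimes $J(t)$ is finite for $t<T$, so it is bounded on $[0,T)$. Lemma~\ref{lem:wq} then bounds $\|w\|_q$ for every finite $q\ge2$.
\end{proof}

\subsection{Higher regularity}
Write $X^s=L^\infty(0,T;B^s_{\infty,\infty})$. By \eqref{eq:energy}, each fixed block of $u$, $w$ and $G$ is bounded on $[0,T)$. So only indices $j\ge1$ need attention below.

\begin{proposition}\label{prop:gain}
Suppose that $u\in X^\theta$ and $w\in X^s$, where $0<\theta<1$ and $-\theta<s<1$. Then, uniformly in $t<T$,
\begin{align}
2^{jb}\|w_j\|_\infty+\|\Delta_jD_tw\|_\infty&\lesssim2^{j(1-\theta+s_-)},\label{eq:gain1}\\
\|[\Delta_j,u\cdot\nabla]\omega\|_\infty&\lesssim2^{j(2-2\theta)} .\label{eq:gain2}
\end{align}
In regimes {\rm(I)} and {\rm(II)} we also have $G\in X^g$ and $w\in X^{s'}$, where
\begin{equation}\label{eq:gain3}
\begin{aligned}
g&=\min\{2\theta-\sigma,\ 1-2\sigma+\theta-s_-\},\\
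s'&=\min\{\sigma+g,\ s+\theta-1+\sigma\}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:commutator} with $\tau=1-\theta$ and all exponents infinite. For every admissible family it gives
\begin{equation}\label{eq:Tj}
\|[T_j,u\cdot\nabla]w\|_\infty\lesssim2^{j(1-\theta-s)},\qquad\|[T_j,u\cdot\nabla]u\|_\infty\lesssim2^{j(1-2\theta)} .
\end{equation}
Since $\|\omega_j\|_\infty\lesssim2^{j(1-\theta)}$, the right side of \eqref{eq:wj} is at most $C2^{j(1-\theta+s_-)}$. Lemma~\ref{lem:localized} now bounds the first term of \eqref{eq:gain1}. The bound for the second follows from $D_tw=-\gamma\Lambda^bw-4\kappa w+2\kappa\omega$.

The identity $u\cdot\nabla\omega=\nabla\times(u\cdot\nabla u)$ gives
\[
[\Delta_j,u\cdot\nabla]\omega=[\partial_1\Delta_j,u\cdot\nabla]u^2-[\partial_2\Delta_j,u\cdot\nabla]u^1 .
\]
So \eqref{eq:gain2} follows from \eqref{eq:Tj}.

In regimes (I) and (II), localize \eqref{eq:vorticity} and subtract $D_t(Rw_j)+\nu\Lambda^aRw_j$. For $j\ge1$ this gives
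\[
D_tG_j+\nu\Lambda^aG_j=-[\Delta_j,u\cdot\nabla]\omega+[R\Delta_j,u\cdot\nabla]w-R\Delta_jD_tw .
\]
By Lemma~\ref{lem:localized} and the preceding bounds,
\[
2^{ja}\|G_j\|_\infty\lesssim2^{j(2-2\theta)}+2^{j(\sigma+1-\theta+s_-)} .
\]
Since $a=2-\sigma$, this says that $G\in X^g$. Finally, \eqref{eq:w} gives
\[
D_tw_j+\cL_Kw_j=2\kappa G_j+\cM w_j-[\Delta_j,u\cdot\nabla]w .
\]
Lemma~\ref{lem:localized} with $d=\sigma$ yields $2^{j\sigma}\|w_j\|_\infty\lesssim2^{-jg}+2^{j(1-\theta-s)}$, that is, $w\in X^{s'}$.
\end{proof}

\section{The proofs of the theorems}\label{sec:proof}

\subsection{Theorems~\ref{thm:critical} and \ref{thm:sub} in regimes (I) and (II)}
In these regimes $\sigma<\frac23$, and \eqref{eq:first} holds.

\smallskip\noindent\textbf{Step 1: $G$ and $w$ are bounded.}
For $2<q<\infty$ and $j\ge0$, the Biot--Savart law gives
\[
\|u_j\|_q\lesssim2^{-2j/q}\|G\|_2+2^{j(\sigma-1)}\|w\|_q .
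\]
Hence $u$ is bounded in every $L^q$ with $2\le q<\infty$. With $\mathbb P$ the Leray projection, the momentum equation reads
\[
\partial_tu+\nu\Lambda^au=-\mathbb P\nabla\cdot(u\otimes u)+2\kappa\nabla\times w .
\]
Lemma~\ref{lem:localized} with $v=0$ and Bernstein's inequality give $2^{ja}\|u_j\|_\infty\lesssim2^{j(1+2/q)}$. Thus, for every $\varepsilon>0$,
\[
u\in X^{1-\sigma-\varepsilon},\qquad w\in X^{-\varepsilon}.
\]
By Proposition~\ref{prop:gain}, $G\in X^{2-3\sigma-2\varepsilon}$ for small $\varepsilon$. The exponent is then positive, so $G$ is bounded. The maximum principle for \eqref{eq:w} gives
\[
\|w(t)\|_\infty\le\|w(0)\|_\infty+C\int_0^t\big(\|G\|_\infty+\|w\|_\infty\big)\,dt' ,
\]
and so $w$ is bounded too.

\smallskip\noindent\textbf{Step 2: $w$ is H\"older continuous.}
We now have $\omega=G+Rw\in X^{-\sigma}$, and therefore $u\in L^\infty(0,T;C^{1-\sigma})$. The right side of \eqref{eq:w} is bounded. By Lemma~\ref{lem:holder}, $w\in X^\eta$ for some $\eta\in(0,\sigma)$. Consequently $u\in X^{1-\sigma+\eta}$.

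\smallskip\noindent\textbf{Step 3: $\nabla u$ is bounded.}
Take $\theta=1-\sigma+\eta$ and $0<s\le\sigma$ in \eqref{eq:gain3}. Then
\[
g=2-3\sigma+\eta>0,\qquad s'=\min\{\sigma+g,\ s+\eta\}.
\]
Starting from $s=\eta$, finitely many applications give $w\in X^{\sigma+\eta'}$ for some $\eta'\in(0,g]$. Hence $\omega\in X^{\eta'}$, and $\nabla u$ is bounded.

\smallskip\noindent\textbf{Step 4: $\nabla w$ is bounded.}
We may now take $\theta=1-\frac\sigma2$ in \eqref{eq:gain3}. For $0<s<1$ this gives
\[
s'=\min\Big\{2-\frac{3\sigma}2,\ s+\frac\sigma2\Big\},
\]
and $2-\frac{3\sigma}2>1$. After finitely many applications, $w\in X^s$ for all $s<1$. One more gives $w\in X^{s'}$ with $s'>1$. So $\nabla w$ is bounded.

\smallskip
This contradicts \eqref{eq:criterion}, and hence $T^*=\infty$. In particular, Theorem~\ref{thm:critical} is proved.\qed

\subsection{Theorem~\ref{thm:sub} in regime (III)}
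By \eqref{eq:first}, $u$ is bounded in $H^1$. So $u$ and $w$ are bounded in every $L^q$ with $2\le q<\infty$. Write the transport term in the equation for $w$ as $\nabla\cdot(uw)$ and apply Lemma~\ref{lem:localized} with $v=0$. This gives $2^{jb}\|w_j\|_\infty\lesssim2^{j(1+2/q)}$. Since $b>1$, it follows that $w$ is bounded.

Let $q\ge2$ be even. Test \eqref{eq:vorticity} with $\omega^{q-1}$, and use \eqref{eq:dual} with $d=a$ and $m=p=q$. As $2-\frac a2=b-\rho$, we get
\[
\|\omega(t)\|_q^2\lesssim1+\int_0^t\big(\|\omega\|_q^2+\|w\|_{B^{b-\rho}_{q,2}}^2\big)\,dt' .
\]
Apply Lemma~\ref{lem:localized} to \eqref{eq:wj} with $r=2$. Then apply Lemma~\ref{lem:commutator} with $\tau=\rho$, $s=0$ and $p_2=r_2=\infty$. Since $w$ is bounded and $\rho>0$,
\[
\int_0^t\|w\|_{B^{b-\rho}_{q,2}}^2\,dt'\lesssim1+\int_0^t\|\nabla u\|_{B^{-\rho}_{q,2}}^2\,dt'\lesssim1+\int_0^t\|\omega\|_q^2\,dt' .
\]
By Gronwall's inequality, $\omega$ is bounded in $L^q$. Hence $u\in X^\theta$ for every $\theta<1$.

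Estimate \eqref{eq:gain1} with $s=0$ gives $w\in X^{b-1+\theta}$. Taking $\theta$ close to $1$, we see that $\nabla w$ is bounded. Finally, localize \eqref{eq:vorticity} and use \eqref{eq:gain2} and Lemma~\ref{lem:localized}. We find
\[
2^{ja}\|\omega_j\|_\infty\lesssim2^{j(3-b-\theta)}+2^{j(2-2\theta)} .
\]
Since $a>2-b>0$, the norms $\|\omega_j\|_\infty$ decay geometrically when $\theta$ is close to $1$. So $\nabla u$ is bounded, which again contradicts \eqref{eq:criterion}. This proves Theorem~\ref{thm:sub}.\qed

\subsection{The proof of Theorem~\ref{thm:ill}}
If $\omega$ and $w$ are radial, then $u=\nabla^\perp\Delta^{-1}\omega$ is azimuthal and $u\cdot\nabla\omega=u\cdot\nabla w=0$. Radial solutions of the linearized system therefore solve \eqref{eq:system} exactly, with a suitable pressure. Put $r=|\xi|$, $\widehat\omega=rU(r,t)$ and $\widehat w=W(r,t)$. Then $|\widehat u|=|U|$, and the system becomes
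\[
\partial_t\begin{pmatrix}U\\W\end{pmatrix}=\mathsf A(r)\begin{pmatrix}U\\W\end{pmatrix},\qquad
\mathsf A(r)=\begin{pmatrix}-\nu r^a&2\kappa r\\2\kappa r&-\gamma r^b-4\kappa\end{pmatrix}.
\]
Let $m=\max\{a,b,1\}<2$ and $\delta=\frac{2-m}4$. Under the hypotheses of the theorem, for large $r$,
\[
\det\mathsf A(r)=\nu\gamma r^{a+b}+4\kappa\nu r^a-4\kappa^2r^2\le-cr^2,\qquad|\mathsf A(r)|\le Cr^m .
\]
The symmetric matrix $\mathsf A(r)$ thus has a simple positive eigenvalue $\lambda(r)\ge cr^{4\delta}$. It has a real unit eigenvector $e(r)$, and both depend smoothly on $r$.

Fix a nonzero real $\chi\in C_c^\infty(0,1)$. For large $n$ set
\[
(U,W)(r,t)=A_n\,\chi(r-n)\,e^{\lambda(r)t}e(r),
\]
with $A_n$ chosen so that the initial $L^2$ norm of $(u,w)$ is $e^{-n^\delta}$. These are real solutions, defined for all time and of Schwartz class in $x$. Their initial $H^s$ norms are at most $C_sn^{s_+}e^{-n^\delta}$, which tends to $0$. At $t_n=n^{-2\delta}$ their $L^2$ norms are at least $\exp(cn^{2\delta}-n^\delta)$, which tends to infinity.\qed

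\appendix
\section{The H\"older estimate (Lemma~\ref{lem:holder})}\label{app:holder}

We use the two-point method of Kiselev, Nazarov and Volberg \cite{KNV}, with a lower bound for the dissipation in the manner of Constantin and Vicol \cite{CV}.

\begin{proof}[Proof of Lemma~\ref{lem:holder}]
Let $0<\eta<\min\{\sigma,\frac12\}$ and put
\[
\Theta(t)=\sup_{x\ne y}\frac{|f(x,t)-f(y,t)|}{|x-y|^\eta} .
\]
This function is continuous in $t$. The supremum is attained whenever it is positive, because $f(t)$ is Lipschitz and vanishes at infinity. Let $N>\max\{\Theta(0),2A\}$, and suppose that $\Theta$ reaches $N$ for the first time at $t_1$. At that time there are points $x,y$ with
\[
f(x)-f(y)=N|h|^\eta,\qquad h=x-y\ne0 .
\]
Since $N>2A$, we have $|h|<1$.

\smallskip\noindent\textbf{Step 1:} \emph{the equation at the touching points.}
At $t_1$ we have $\partial_t(f(x)-f(y))\ge0$ and
\[
\nabla f(x)=\nabla f(y)=N\eta|h|^{\eta-2}h.
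\]
Put $g(z)=f(z+h)-f(z)$. Subtracting the equations at $x$ and $y$ gives
\begin{equation}\label{eq:touch}
\cL_Kg(y)\le\eta AN|h|^{\eta-\sigma}+2A .
\end{equation}

\smallskip\noindent\textbf{Step 2:} \emph{a lower bound for the dissipation.}
Let $L\ge2$, $\ell=L|h|$ and $\psi(z)=(\ell^2+|z|^2)^{-1-\sigma/2}$. Then $K\ge\mu\psi$ and $\int\psi=c_1\ell^{-\sigma}$. The function $g$ has a global maximum at $y$, so
\[
\cL_Kg(y)\ge\mu\Big(c_1\ell^{-\sigma}g(y)-\int g(y+z)\psi(z)\,dz\Big).
\]
Since $|h|\le\ell/2$, we have $|\psi(z-h)-\psi(z)|\le C|h|(\ell+|z|)^{-3-\sigma}$. Therefore
\begin{align*}
\Big|\int g(y+z)\psi(z)\,dz\Big|
&=\Big|\int\big(f(y+z)-f(y)\big)\big(\psi(z-h)-\psi(z)\big)\,dz\Big|\\
&\le C_2N|h|\,\ell^{\eta-1-\sigma},
\end{align*}
where $C_2$ does not depend on $\eta\le\frac12$. Fix $L$ with $C_2L^{-1/2}\le c_1/2$. We obtain
\[
\cL_Kg(y)\ge\mu N|h|^{\eta-\sigma}L^{-\sigma}\big(c_1-C_2L^{\eta-1}\big)\ge c_*N|h|^{\eta-\sigma},
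\]
with $c_*>0$ depending only on $\mu$ and $\sigma$.

\smallskip\noindent\textbf{Step 3:} \emph{choice of the constants.}
Choose $\eta$ so small that $\eta A\le c_*/2$. Since $|h|^{\eta-\sigma}\ge1$, inequality \eqref{eq:touch} gives $c_*N\le4A$. Hence $\Theta$ never reaches a level $N$ larger than $\max\{\Theta(0),2A,4A/c_*\}$. This proves the lemma.
\end{proof}

\end{document}
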